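\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{observation}{Observation}

\newcommand{\ttree}[1]{\ensuremath{\langle #1 \rangle}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lca}{lca}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\viol}{viol}

\title{{\bf Drawing Binary Tanglegrams with One Complete Tree:\\
{\Large Tight Approximation Schemes and a Subexponential Algorithm}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{binary tanglegram} shows two rooted binary trees on the same $n$ labels face to face, with a segment between the two copies of each label. The task is to order the leaves so that few segments cross. Buchin et al.\ gave an $O(n^3)$-time 2-approximation for the case that both trees are complete. They asked whether the factor can be improved, and whether it helps if only one tree is complete.

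We answer both questions with a deterministic $(1+\eps)$-approximation that takes $2^{O(1/\eps)}n^3$ time if one tree is complete and the other is an arbitrary binary tree. If one tree has height~$h$ and neither is assumed to be complete, it takes $2^{O(h/\eps)}$ time. Under the Gap Exponential Time Hypothesis both exponents are optimal up to constant factors. For one complete tree we also find a layout with at most $k$ crossings, if there is one, in $2^{O(\sqrt k)}n^{O(1)}$ time. This exponent is optimal under the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

Two hierarchies on the same objects can be compared by drawing them opposite each other and joining the two copies of every object. Such a picture is called a \emph{tanglegram}. Biologists use tanglegrams to compare the evolution of hosts with that of their parasites~\cite{Page}, and the same pictures serve to compare hierarchical clusterings. They are easiest to read when few of the joining segments cross.

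Let $S$ and $T$ be rooted trees whose leaves are identified with a common set of $n$ \emph{labels}. Unless we say otherwise, every inner node has exactly two children. We write $L(u)$ for the set of labels below a node~$u$, and $h$ for the height of~$S$. A tree is \emph{complete} if all its leaves have the same depth. Ordering the children of each inner node produces an order of the labels, which we call \emph{compatible} with the tree and regard as a bijection onto $\{1,\dots,n\}$. A \emph{layout} of \ttree{S,T} is a pair $(\sigma,\tau)$ of orders compatible with $S$ and $T$, respectively. Two labels \emph{cross} if $\sigma$ and $\tau$ order them differently.

\smallskip
\noindent\textbf{Tanglegram Layout Problem (TL).} Given \ttree{S,T}, find a layout with the smallest number of crossing pairs.
\smallskip

We denote this number by $\OPT$. We assume throughout that $0<\eps\le1$, and logarithms are binary. The order of the children of an inner node is a Boolean \emph{swap variable}, which we identify with the node. The following fact about lowest common ancestors is also the starting point of~\cite{Buchin}.

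\begin{observation}
The order of two labels $a,b$ in $\sigma$ is determined by the swap variable $\lca_S(a,b)$, and their order in $\tau$ by the swap variable $\lca_T(a,b)$.
\end{observation}

\paragraph{Related problems.}
In one-sided crossing minimization, one side of a bipartite graph has a fixed order and the other side may be permuted freely. Eades and Wormald~\cite{EW} proved that this problem is NP-hard and gave a 3-approximation. Kobayashi and Tamaki~\cite{KT} solved it in time subexponential in the number of crossings by a dynamic program along a system of intervals. Fomin et al.~\cite{Fomin} obtained subexponential algorithms for two and three free layers. Approximation schemes are known for feedback arc set in tournaments~\cite{KMS} and for fragile dense constraint minimization problems~\cite{KS}. TL is a constraint minimization problem in the swap variables, but it is not dense: a node with two leaves occurs in a single constraint.

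\paragraph{Previous work.}
Fernau et al.~\cite{FKP} showed that TL is NP-hard and that it is fixed-parameter tractable in the number $k$ of crossings. They also showed that it is polynomial if one order is fixed; see~\cite{VAJG} for a faster algorithm. The closest work to ours is that of Buchin et al.~\cite{Buchin}. By a reduction from \textsc{MinUncut} they excluded any constant approximation factor for general binary trees, assuming the Unique Games Conjecture. (A recent preprint~\cite{OpenAI} proves the required hardness of \textsc{MinUncut} without that conjecture.) For two complete trees they proved NP-hardness, gave a 2-approximation that runs in $O(n^3)$ time, and gave an exact algorithm that runs in $O(4^kn^2)$ time. For two complete $d$-ary trees their factor is $1+\binom d2$. B\"ocker et al.~\cite{BHTW} solved TL in $O(2^kn^4)$ time, and N\"ollenburg et al.~\cite{NVWH} compared heuristics experimentally. To our knowledge the factor~2 has not been improved, and no constant factor was known for the case of a single complete tree. These are the first two open problems of~\cite{Buchin}.

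\paragraph{Our results.}
Our main result is a deterministic $(1+\eps)$-approximation that runs in $2^{O(1/\eps)}n^3$ time if $S$ is complete, whatever the shape of $T$; see Theorem~\ref{thm:main}. For fixed $\eps$ this is the running time of the 2-approximation, with a better factor and a weaker hypothesis. For arbitrary $S$ the same algorithm needs $2^{O(h/\eps)}$ time (Theorem~\ref{thm:height}). So TL has a polynomial-time approximation scheme as soon as one tree has logarithmic height. The scheme extends to complete $d$-ary trees for fixed~$d$. Its constants are large, and we make no claim about its use in practice.

In Section~\ref{sec:complexity} we show that, under the Gap Exponential Time Hypothesis, neither exponent can be improved by more than a constant factor. The lower bound $2^{\Omega(1/\eps)}$ holds even for two complete trees. Finally, in Section~\ref{sec:fpt} we solve TL exactly in $2^{h+O(\sqrt k)}n^{O(1)}$ time. The dependence on $k$ is again optimal, this time under the Exponential Time Hypothesis.

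We borrow several ideas. Charging crossings to displacements goes back to Diaconis and Graham~\cite{DG}. We use a shifted dissection as in Arora's scheme for Euclidean TSP~\cite{Arora}, with a small set of shifts as in Chan~\cite{Chan}. A non-uniform resolution was used to obtain the optimal dependence on $\eps$ for Euclidean TSP~\cite{KNW}. Brandes~\cite{Brandes} exploited the fact that the compatible orders of a complete tree have few distinct prefixes.

\section{Complexity}\label{sec:complexity}

We begin with the lower bounds, which tell us what running times to aim for. They are not used in the later sections. The Gap Exponential Time Hypothesis (Gap-ETH)~\cite{Dinur,MR} states that there are constants $\gamma,c_0>0$ with the following property: no $O(2^{c_0m})$-time algorithm distinguishes satisfiable 3-CNF formulas with $m$ clauses from those in which every assignment violates more than $\gamma m$ clauses. By the sparsification lemma~\cite{IPZ}, the Exponential Time Hypothesis (ETH) is the same statement with $\gamma=0$.

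A \emph{system} is a list of equations $\ell=\ell'$ between Boolean literals. Let $\viol(\xi)$ be the number of equations violated by an assignment~$\xi$, and let $\viol^*$ be the minimum of this number. The next lemma is the standard reduction via not-all-equal clauses.

\begin{lemma}\label{lem:system}
Under Gap-ETH there is a constant $\gamma>0$ such that, for systems with $6m$ equations and at most $4m+1$ variables, it takes $2^{\Omega(m)}$ time to find an assignment $\xi$ with $\viol(\xi)\le\viol^*+\gamma m$. Under ETH this holds with $\gamma=0$.
\end{lemma}

\begin{proof}
Introduce one global variable~$z$. For each clause $\ell_1\vee\ell_2\vee\ell_3$ introduce a variable $w$ and form the triples $(\ell_1,\ell_2,w)$ and $(\bar w,\ell_3,z)$. For each triple write three equations saying that its members are pairwise different. Three of them are violated if the members are all equal, and one otherwise. Complementing all variables changes nothing, so let $z$ be false. With the best choice of $w$, a satisfied clause then causes two violations and an unsatisfied clause causes four. Hence $\viol^*=2m$ for a satisfiable formula, and $\viol^*>2m+2\gamma m$ in the other case.
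\end{proof}

The reduction in~\cite{Buchin} for complete trees enlarges the instance polynomially. We need one of linear size. We obtain it by letting all unwanted interactions cancel in pairs.

\begin{theorem}\label{thm:lb-complete}
There is a constant $c>0$ such that the following statements hold for TL on two complete binary trees.
\begin{enumerate}[(a)]
\item Under Gap-ETH, no algorithm computes, given $\eps$, a $(1+\eps)$-approximation in $2^{c/\eps}n^{O(1)}$ time.
\item Under ETH, no algorithm finds a layout with at most $k$ crossings, whenever there is one, in $2^{c\sqrt k}n^{O(1)}$ time.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a system from Lemma~\ref{lem:system}. Delete the equations whose two literals belong to the same variable, since no assignment affects them, and delete unused variables. Replace each remaining equation $\ell=\ell'$ by $\ell=y$ and $\ell'=y$, where $y$ is new. Every equation $e$ now reads $x\oplus y=c_e$ with a \emph{left} variable $x$, a \emph{right} variable $y$ and a bit $c_e$. No two equations share both variables.

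Next we pad the system. By adding equations between an existing variable and a fresh variable of the other side, we make the number of occurrences of each variable a power of two. By adding equations between two fresh variables, we make the total number of equations a power of two. The added equations can always be satisfied, and the total is $O(m)$. It suffices to solve the new system with additive error $\gamma m$.

The labels are $(e,0)$ and $(e,1)$ for each equation~$e$. For each left variable $x$ we build a complete tree on the labels of the equations containing~$x$. Its root is called~$x$; child~0 of the root holds the labels $(e,0)$ and child~1 holds the labels $(e,1)$. For each right variable $y$ we do the same, except that child~0 holds the labels $(e,c_e)$ and child~1 the labels $(e,1-c_e)$. On each side the sizes of these trees are powers of two whose sum $n$ is a power of two. Placed in order of decreasing size, they therefore fit together into a complete tree. This defines $S$ (left side) and $T$ (right side). A layout gives a variable the value $i$ if child~$i$ of its node comes first.

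Consider the pairs of labels whose lowest common ancestor in $S$ is a variable node~$x$. The pair $\{(e,0),(e,1)\}$ crosses if and only if $e$ is violated. The other pairs come in couples $\{(e,0),(e',1)\}$ and $\{(e',0),(e,1)\}$ with $e\ne e'$. Since $e$ and $e'$ have different right variables, $\tau$ puts both labels of one of them before both labels of the other. Hence exactly one pair of the couple crosses, in every layout. The same argument applies to the variable nodes of~$T$.

Thus the number of crossings is $\viol(\xi)$ plus a term that depends only on the swap variables of the remaining nodes. A layout with at most $\OPT+\gamma m$ crossings therefore gives $\viol(\xi)\le\viol^*+\gamma m$. Since $\OPT\le n^2=O(m^2)$, some $\eps=\Theta(1/m)$ achieves this, which proves~(a). For~(b), try all $k\le n^2$ to find an optimal layout.
\end{proof}

If $S$ is not complete, its height has to be multiplied by $1/\eps$ in the exponent. In the following proof we force literals to opposite sides by nesting them in opposite orders, as in the \textsc{MinUncut} reduction of~\cite{Buchin}.

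\begin{theorem}\label{thm:lb-height}
Under Gap-ETH there is a constant $c>0$ such that, for every sufficiently small fixed $\eps>0$, TL has no $(1+\eps)$-approximation with running time $2^{ch/\eps}n^{O(1)}$.
\end{theorem}

\begin{proof}
Take a system from Lemma~\ref{lem:system} with $m$ large, and let $p=\lfloor\gamma/(25\eps)\rfloor\ge1$. Distribute the variables evenly over $p$ groups, adding unused variables if a group would be empty. A \emph{bundle} is a set of labels that forms the same subtree, of minimum height, in both trees. To \emph{attach} one tree to another means to make them the two subtrees of a new root. Group $i$ gets a \emph{central bundle} $Z_i$ of size $Z=m^6$. Each literal $\ell$ gets a bundle $Y_\ell$ of size $m^4$.

We obtain a tree $S_i$ from $Z_i$ by going through the variables $x$ of group $i$ and attaching first $Y_x$ and then $Y_{\bar x}$. The tree $T_i$ is built in the same way, but with $Y_{\bar x}$ attached before $Y_x$. We obtain $S$ from $S_p$ by attaching $S_{p-1},\dots,S_1$ in this order, and $T$ from $T_1$ by attaching $T_2,\dots,T_p$.

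For each equation $\ell=\ell'$ we add eight labels, called \emph{probes}, and assign them to literals. If $\ell$ is in group $i$, then two probes go to $\ell$, and one goes to each of the two literals of some variable in group $p+1-i$. The other four probes are assigned in the same way for~$\ell'$. The eight probes form a subtree that is attached at the top of $T$, one equation after the other. In $S$, each bundle $Y_\ell$ is replaced by the result of attaching to it a minimum-height tree on its probes, if it has any. Then $n$ is polynomial in $m$, and
\[
h\le 8m/p+p+O(\log m)\le 9m/p .
\]

Call a layout \emph{regular} if it has two properties. First, the central bundles appear in the order $Z_1,\dots,Z_p$ in both trees, up to mirroring the whole layout. Second, for each variable $x$ the bundles $Y_x$ and $Y_{\bar x}$ lie on different sides of their central bundle in~$\sigma$. Every layout with fewer than $m^8$ crossings is regular. Indeed, $\sigma$ and $\tau$ must then order all bundles alike. Among the central bundles, $S$ makes $Z_2,\dots,Z_p$ consecutive and $T$ makes $Z_1,\dots,Z_j$ consecutive for every~$j$, which forces the first property. If $Y_x$ and $Y_{\bar x}$ were on the same side, then $S$ and $T$ would order them differently.

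A regular layout defines an assignment $\xi$: put $\xi(\ell)=1$ if $Y_\ell$ comes after its central bundle. A probe of a literal $\ell$ in group $i$ is preceded in $\sigma$ by $(i-1+\xi(\ell))Z$ central labels. Summed over the eight probes of $\ell=\ell'$, this gives
\[
\bigl(4p-2+2\xi(\ell)+2\xi(\ell')\bigr)Z .
\]
In $\tau$ these probes come before all central labels or after all of them. So the number of their crossings with central labels is either this sum or $8pZ$ minus this sum. The smaller value is $(4p-2)Z$ if the equation holds, and $4pZ$ otherwise. Hence a regular layout has at least
\[
\bigl(6m(4p-2)+2\viol(\xi)\bigr)Z
\]
crossings. Conversely, every assignment has a layout that attains this bound up to $O(Z)$. We draw the bundles without crossings and choose the better side for the probes of each equation. The $48m$ probes then have only $O(m^6)$ further crossings.

In particular $\OPT\le25pmZ$. For large $m$, a $(1+\eps)$-approximate layout is therefore regular and has at most $\OPT+\gamma mZ$ crossings. Its assignment satisfies $\viol(\xi)\le\viol^*+\gamma m$. Since $h/\eps\le450m/\gamma$, the claim follows from Lemma~\ref{lem:system}.
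\end{proof}

Attaching a bundle of size $2^h$ to both trees does not change $\OPT$, and afterwards the height of $S$ is at most $\log n+1$. So under Gap-ETH even this bound on the height does not permit a running time of the form $f(\eps)n^{O(1)}$.

\section{Approximation Algorithm}\label{sec:approx}

The algorithm has two phases. The first computes a 4-approximation, which we call the \emph{reference layout}. The second uses the reference layout as a map of the instance. It tells us which swap variables of $S$ have a noticeable influence on which nodes of $T$. From this information we build an upper estimate of the number of crossings that can be minimized exactly and is nearly tight at the optimum. We assume that $S$ is complete only when we analyze the running time.

Both phases rely on nonserial dynamic programming~\cite{BB}, in the following standard form. Suppose that each node of a rooted tree with at most two children per node carries a \emph{bag} of Boolean variables, and that the bags containing any one variable form a connected subtree. Suppose also that each bag comes with the table of a function of its variables. Then the sum of these functions can be minimized in time linear in the total size of the tables. We traverse tables in Gray-code order, so that consecutive entries differ in one variable.

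\paragraph{The reference layout.}
For an inner node $v$ of $T$, let $A_v$ and $B_v$ be the label sets of its children, where $|A_v|\le|B_v|$. Fix an order $\sigma$. For a label $a$ and a set $X$ not containing it, let $r(a,X)$ be the number of labels of $X$ that precede $a$ in~$\sigma$. Put
\[
\low(a,X)=\min\{r(a,X),\,|X|-r(a,X)\}.
\]
With the better of its two orientations, $v$ causes
\[
c_v(\sigma)=\min\Bigl\{\sum_{a\in A_v}r(a,B_v),\ \sum_{a\in A_v}\bigl(|B_v|-r(a,B_v)\bigr)\Bigr\}
\]
crossings between $A_v$ and $B_v$. These choices are independent of each other. Hence the best $\tau$ for $\sigma$ gives $\sum_vc_v(\sigma)$ crossings, and it can be found in $O(n^2)$ time. We define
\[
f_v(\sigma)=\sum_{a\in A_v}\low(a,B_v),\qquad
f'_v(\sigma)=\sum_{b\in B_v}\low(b,A_v),\qquad
g_v=2(f_v+f'_v).
\]

\begin{lemma}\label{lem:four}
For every $\sigma$ and $v$ we have $c_v(\sigma)\le g_v(\sigma)\le4c_v(\sigma)$.
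\end{lemma}

\begin{proof}
Write $A=A_v$ and $B=B_v$, and write $\prec$ for the order $\sigma$. Let $P$ and $Q$ be the numbers of pairs $(a,b)\in A\times B$ with $b\prec a$ and with $a\prec b$, respectively. Both $f_v$ and $f'_v$ are at most $\min\{P,Q\}=c_v$, which gives the upper bound.

The product $PQ$ counts the quadruples $(a,b,a',b')$ with $b\prec a$ and $a'\prec b'$. Each of them satisfies $b\prec a\prec b'$ or $a'\prec b'\prec a$. The number of quadruples of the first kind is at most
\[
|A|\sum_{a\in A} r(a,B)\bigl(|B|-r(a,B)\bigr)\le|A||B|f_v .
\]
Likewise there are at most $|A||B|f'_v$ of the second kind. Thus
\begin{equation}\label{eq:PQ}
PQ\le|A||B|(f_v+f'_v).
\end{equation}
The lower bound follows because $\max\{P,Q\}\ge|A||B|/2$.
\end{proof}

\begin{lemma}\label{lem:reference}
A layout with at most $4\,\OPT$ crossings can be computed in $O(2^hn^2)$ time.
\end{lemma}

\begin{proof}
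We minimize $\sum_vg_v$. Group its terms by the first argument of $\low$. The terms of a label $a$ depend only on the at most $h$ ancestors of $a$ in~$S$. For every $u$ and $v$ we first count the labels $b$ with $\lca_S(a,b)=u$ and $\lca_T(a,b)=v$. When one swap variable flips, each of the at most $n$ terms of $a$ can then be updated in constant time. So the table for $a$ takes $O(2^hn)$ time. Now run the dynamic program on the tree $S$, where the bag of a node consists of the inner nodes on its path to the root. Lemma~\ref{lem:four} gives the ratio.
\end{proof}

Let $(\sigma_0,\tau_0)$ be this layout. The \emph{displacement} of a label is $\Delta(a)=|\sigma_0(a)-\tau_0(a)|$. At least $\Delta(a)$ labels cross $a$, so
\begin{equation}\label{eq:disp}
\sum_a\Delta(a)\le8\,\OPT .
\end{equation}

\paragraph{Cells and bags.}
Let $q=\Theta(1/\eps)$ be a positive integer to be fixed later. Let $N$ be the least power of two with $N\ge n$, and let $K$ be the least odd integer with $K\ge q^2$. We use the \emph{shift} $t=\lfloor jN/K\rfloor$ for some $j\in\{0,\dots,K-1\}$. In the analysis $j$ is uniformly random, and the algorithm tries all values. Put
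\[
x(a)=\sigma_0(a)+t,\qquad y(a)=\tau_0(a)+t .
\]
These positions always refer to the reference layout. They do not depend on the order $\sigma$ that we are looking for.

Halving $\{1,\dots,2N\}$ repeatedly yields a complete binary tree $\mathcal D$ of intervals, which we call \emph{cells}. The \emph{walls} of a cell $J$ are the two half-integers that bound it and, if $|J|\ge2$, the half-integer between its children. A node $u$ of $S$ occupies the interval $I_u=x(L(u))$, and a node $v$ of $T$ occupies $I_v=y(L(v))$. Let $J_u$ and $J_v$ be the smallest cells that contain these intervals.

For a cell $J$, let $Y_J$ be the set of labels $a$ with $x(a)\in J$ or $y(a)\in J$. Then $|Y_J|\le2|J|$. Let $\delta_J(a)$ be the distance from $x(a)$ to the nearest wall of $J$, rounded up to an integer. The \emph{weight} $w_J(a)$ of a label $a\in Y_J$ is
\[
\frac{q}{\sqrt{|J|\,\delta_J(a)}}
\]
rounded down to a power of two, possibly with negative exponent. Labels outside $Y_J$ have weight zero. The function $\delta_J$ takes each value at most six times. So any set $X$ of $s$ labels has total weight
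\begin{equation}\label{eq:weight}
w_J(X)\le\sum_{i=1}^sq\sqrt{\frac{6}{i|J|}}\le5q\sqrt{s/|J|}.
\end{equation}
In particular $w_J(Y_J)\le8q$.

A node $u$ of $S$ is \emph{$J$-heavy} if $w_J(L(u))\ge1$. It is \emph{$J$-split} if a wall of $J$ separates two positions of $I_u$. Let $W_J$ be the set of inner nodes of $S$ that are $J$-heavy or $J$-split. The bag of $J$ is
\[
U_J=\{u : u\in W_{J'}\text{ for every cell $J'$ on the path from $J$ to $J_u$ in $\mathcal D$}\}.
\]
Every inner node $u$ is $J_u$-split. So the bags containing $u$ form a nonempty connected subtree of~$\mathcal D$. Moreover, the bag of the cell $\{x(a)\}$ contains all proper ancestors $u$ of the leaf~$a$. This is because each cell below $J_u$ that contains $x(a)$ meets $I_u$ without containing it, and hence splits~$u$.

\paragraph{Lost pairs.}
For an inner node $v$ of $T$, let $R_v$ be the set of $J_v$-heavy nodes in $U_{J_v}$. We will choose the orientation of $v$ by looking at $R_v$ only. A pair $\{a,b\}$ with $v=\lca_T(a,b)$ is \emph{lost} if $\lca_S(a,b)\notin R_v$. The \emph{scale} of the pair is
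\[
\max\{\Delta(a),\,\Delta(b),\,|L(v)|\}.
\]
Every lost pair can be blamed on a nearby wall.

\begin{lemma}\label{lem:witness}
Let $\{a,b\}$ be a lost pair of scale at most $D$, and let $u=\lca_S(a,b)$ and $v=\lca_T(a,b)$. Then there is a cell $J$ with $|J|\ge2$, called a \emph{witness}, such that
\begin{enumerate}[(i)]
\item $a,b\in Y_J$, and $u$ is not $J$-heavy;
\item $\delta_J(a)\le2D$ and $\delta_J(b)\le2D$;
\item some wall of $J$ is within distance $2D$ of every position of $I_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $I_v\cup\{x(a)\}$ has diameter less than $2D$, and so has $I_v\cup\{x(b)\}$. For (ii) and (iii) it is therefore enough that each of these two sets has positions on both sides of some wall of~$J$.

If $u$ is not $J_v$-heavy, take $J=J_v$. This cell contains $y(a)$ and $y(b)$, and its middle wall separates two positions of $I_v$.

Otherwise $u\notin U_{J_v}$, so $u\notin W_J$ for some cell $J$ on the path from $J_v$ to $J_u$. Since $u$ is $J_v$-heavy and $J_u$-split, $J$ is an interior vertex of this path. Hence $J$ has a child $J'$ that contains exactly one of $I_u$ and $I_v$. This gives~(i). Both ends of $J'$ are walls of~$J$. If $I_u\subseteq J'$, then $x(a)$ and $x(b)$ are inside $J'$ and some position of $I_v$ is outside. If $I_v\subseteq J'$, then $I_u$ is disjoint from $J'$, because $u$ is not $J$-split. So $x(a)$ and $x(b)$ are outside $J'$ and $I_v$ is inside. In both cases we have the required walls.
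\end{proof}

For a label $z$ and an integer $D\ge1$, let $\lambda(z,D)$ be the maximum, over all labels $a$, of the number of lost pairs $\{a,b\}$ that have scale at most $D$ and satisfy $z\in L(\lca_T(a,b))$.

\begin{lemma}\label{lem:lost}
We have $\E\,\lambda(z,D)\le\kappa D/q$, where $\kappa=140$.
\end{lemma}

\begin{proof}
Call a cell size $M\ge2$ \emph{dangerous} if some cell of size $M$ has a wall within distance $2D$ of $y(z)$. These walls lie at the multiples of $M/2$, plus $1/2$. So $M$ can be dangerous only if $t\bmod M/2$ is among $4D$ cyclically consecutive residues. As $K$ is odd and $2N/M$ is a power of two, $t\bmod M/2$ is distributed like $\lfloor iM/(2K)\rfloor$ for uniform $i\in\{0,\dots,K-1\}$. Therefore
\begin{equation}\label{eq:danger}
\Pr[M\text{ is dangerous}]\le 8D/M+1/q^2 .
\end{equation}

Fix a label $a$ and consider the partners $b$ that are counted for it. All of them lie below the highest of the nodes $\lca_T(a,b)$, so there are at most $D$ of them. By Lemma~\ref{lem:witness}(iii), each has a witness of dangerous size.

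Now consider the partners with a given witness $J$ of size~$M$. They lie below the highest of their nodes $\lca_S(a,b)$, and this node is not $J$-heavy. So their total weight is less than~1. By (i) and (ii), each has weight at least $q/(2\sqrt{2DM})$. Hence there are fewer than $3\sqrt{DM}/q$ of them. Finally, only two cells of size $M$ can satisfy $a\in Y_J$.

These bounds do not depend on~$a$. If no size above $q^2D$ is dangerous, they give
\[
\lambda(z,D)\le\sum_{M\le q^2D\text{ dangerous}}6\sqrt{DM}/q .
\]
If some size above $q^2D$ is dangerous, then so is the smallest size above $q^2D$, since walls of larger cells are also walls of smaller cells. By~\eqref{eq:danger} this has probability at most $9/q^2$, and in this case we use $\lambda(z,D)\le D$. For $M\le q^2D$ the bound in~\eqref{eq:danger} is at most $9D/M$. Summing over powers of two, we get
\[
\E\,\lambda(z,D)\le\frac{9D}{q^2}+\frac6q\sum_M\sqrt{DM}\,\min\Bigl\{1,\frac{9D}{M}\Bigr\}.
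\]
The last sum consists of two geometric series with ratio $1/\sqrt2$ whose terms are at most $3D$. It is thus less than $21D$, and the lemma follows.
\end{proof}

A lost pair with $\lca_T(a,b)=v$ is \emph{short} if its scale is $|L(v)|$, and \emph{long} otherwise. Let $\theta_v$ be the number of long lost pairs in $A_v\times B_v$, and let
\[
\eta_v=\frac1{|B_v|}\max_{a\in A_v}\bigl|\{b\in B_v:\{a,b\}\text{ is a short lost pair}\}\bigr| .
\]
For any fixed $z\in L(v)$ we have $\eta_v|B_v|\le\lambda(z,|L(v)|)$. Also $|L(v)|\le2|B_v|$. A long lost pair has scale $\Delta(a)$ for one of its labels~$a$, and $a$ is in at most $\lambda(a,\Delta(a))$ such pairs. So Lemma~\ref{lem:lost} and~\eqref{eq:disp} give
\begin{equation}\label{eq:expect}
\E\,\eta_v\le\frac{2\kappa}q,\qquad \E\sum_v\theta_v\le\frac{8\kappa}q\,\OPT .
\end{equation}

\paragraph{The estimate.}
We cannot simply ignore the short lost pairs, because their number may be much larger than $\OPT$. Instead we count them exactly within $f_v$, and we estimate only the difference $c_v-f_v$.

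Fix $v$ and $\sigma$, and write $A=A_v$ and $B=B_v$. For a real number $\alpha$ let $\alpha^+=\max\{\alpha,0\}$. For $a\in A$ let
\[
s(a)=2r(a,B)-|B|=\sum_{b\in B}\operatorname{sign}\bigl(\sigma(a)-\sigma(b)\bigr).
\]
Then $r(a,B)=\low(a,B)+s(a)^+$ and $|B|-r(a,B)=\low(a,B)+(-s(a))^+$. Hence
\begin{equation}\label{eq:split}
c_v=f_v+\min\Bigl\{\sum_{a\in A}s(a)^+,\ \sum_{a\in A}(-s(a))^+\Bigr\}.
\end{equation}
Let $\hat s(a)$ be the part of the sum $s(a)$ that comes from pairs that are not lost. It depends only on the swap variables in $R_v$. Let $\beta(a)$ be the number of lost pairs $\{a,b\}$ with $b\in B$. It does not depend on $\sigma$, and $|s(a)-\hat s(a)|\le\beta(a)$. If $\eta_v\le1/4$, we define
\begin{equation}\label{eq:G}
G_v=f_v+\min\Bigl\{\sum_{a\in A}\bigl(\hat s(a)+\beta(a)\bigr)^+,\ \sum_{a\in A}\bigl(-\hat s(a)+\beta(a)\bigr)^+\Bigr\},
\end{equation}
and we call the minimum the \emph{correction} of~$v$. If $\eta_v>1/4$, we define $G_v=g_v$.

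\begin{lemma}\label{lem:estimate}
For every shift, every $v$ and every $\sigma$,
\[
c_v(\sigma)\le G_v(\sigma)\le(1+12\eta_v)\,c_v(\sigma)+2\theta_v .
\]
\end{lemma}

\begin{proof}
For $\eta_v>1/4$ this follows from Lemma~\ref{lem:four}. So let $\eta_v\le1/4$. The lower bound follows from~\eqref{eq:split}, since $\pm s(a)\le\pm\hat s(a)+\beta(a)$.

For the upper bound we may assume by symmetry that the first sum attains the minimum in~\eqref{eq:split}. Then $c_v=\sum_ar(a,B)$. Let $\theta(a)$ be the number of long lost pairs $\{a,b\}$ with $b\in B$, so that $\beta(a)\le\eta_v|B|+\theta(a)$. We have
\[
\bigl(\hat s(a)+\beta(a)\bigr)^+-s(a)^+\le2\theta(a)+\Bigl[\bigl(s(a)+2\eta_v|B|\bigr)^+-s(a)^+\Bigr].
\]
If $r(a,B)\le|B|/4$, then $s(a)\le-|B|/2$ and the bracket is zero. Otherwise the bracket is at most $2\eta_v|B|\le8\eta_v\,r(a,B)$. Summing over $a\in A$ gives $G_v-c_v\le2\theta_v+8\eta_vc_v$.
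\end{proof}

The sum $\sum_vG_v$ has the form that the dynamic program on $\mathcal D$ requires. A term $\low(a,\cdot)$ depends only on the bag of the cell $\{x(a)\}$, and the correction of $v$ depends only on the bag of $J_v$. The whole algorithm is as follows.

\medskip
\noindent\textbf{Algorithm 1.}
\begin{enumerate}
\item Compute the reference layout, and set $q=\lceil40\kappa/\eps\rceil$.
\item For each of the $K$ shifts, compute the bags and the lost pairs. Find an order $\sigma$ compatible with $S$ that minimizes $\sum_vG_v(\sigma)$, and complete it by its best order $\tau$.
\item Return the best of these $K$ layouts.
\end{enumerate}

\begin{lemma}\label{lem:ratio}
For any two binary trees, Algorithm~1 returns a layout with at most $(1+\eps)\OPT$ crossings.
\end{lemma}

\begin{proof}
Let $\sigma^*$ belong to a fixed optimal layout. By Lemma~\ref{lem:estimate}, the order $\sigma$ found for a given shift satisfies
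\[
\sum_vc_v(\sigma)\le\sum_vG_v(\sigma)\le\sum_vG_v(\sigma^*)\le\OPT+12\sum_v\eta_vc_v(\sigma^*)+2\sum_v\theta_v .
\]
By~\eqref{eq:expect}, the average of the right-hand side over all shifts is at most $(1+40\kappa/q)\OPT$. This is at most $(1+\eps)\OPT$.
\end{proof}

It remains to bound the size of the bags.

\begin{theorem}\label{thm:main}
Let $S$ be a complete binary tree and $T$ an arbitrary binary tree on the same $n$ labels. Then Algorithm~1 computes a layout with at most $(1+\eps)\OPT$ crossings in $2^{O(1/\eps)}n^3$ time.
\end{theorem}

\begin{proof}
Here $N=n=2^h$. Fix a shift and a cell $J$ of size~$M$. The \emph{size} of a node of $S$ is its number of leaves. Nodes of equal size occupy disjoint intervals. Call a node \emph{small} if its size is less than $9q^2M$, and \emph{large} otherwise.

We first show that only $O(q)$ small nodes are $J$-heavy. Consider the nodes of size $s$, and write $s=\rho M/q$. For any $R>0$, the labels with $\delta_J\le R$ lie in three intervals of at most $2R$ positions each. So at most $6R/s+6$ nodes of size $s$ contain such a label. We use this in two ways.
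\begin{itemize}
\item A heavy node contains a label of weight at least $1/s$, and such a label has $\delta_J\le\rho^2M$. Hence at most $6\rho q+6$ nodes of size $s$ are heavy.
\item Let $R=\rho^{2/3}M$. The labels with $\delta_J>R$ have total weight at most $2Mq/\sqrt{MR}=2q\rho^{-1/3}$. This bounds the number of heavy nodes of size $s$ that consist of such labels only. Hence at most $8q\rho^{-1/3}+6$ nodes of size $s$ are heavy.
\end{itemize}
By~\eqref{eq:weight}, a heavy node has size at least $M/(25q^2)$. So only $O(\log q)$ small sizes occur. We use the first bound for $\rho\le1$ and the second for $\rho>1$. Both give geometric series, and the total is $O(q)$.

At most three nodes of each size are $J$-split. So there are at most $3\log(9q^2M)$ small split nodes.

Now we turn to the large nodes. The \emph{window} of $J$ is obtained by extending $J$ by $4q^2M$ positions on each side. It has at most $9q^2M$ positions. Every split node meets the window. So does every heavy node, because it contains a label of weight at least $1/(2M)$, and such a label has $\delta_J\le4q^2M$. Let $\nu_J$ be the number of large nodes that meet the window. We have shown that
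\begin{equation}\label{eq:bag}
\text{the number of $J$-heavy nodes is at most }\nu_J+O(q),
\quad\text{and}\quad
2^{|U_J|}\le2^{O(q)}M^3\,2^{\nu_J}.
\end{equation}

Let $C=2n/M$ be the number of cells of size~$M$. There are at most $\log C$ large sizes, and a window meets at most two nodes of each. Let $e_J$ be the number of large sizes for which it meets two. Then $2^{\nu_J}\le C\,2^{e_J}$. If $e_J=e\ge1$, then the window contains a boundary between two nodes of the $e$-th smallest large size. There are fewer than $n/(2^{e-1}\cdot9q^2M)$ such boundaries, and each lies in at most $9q^2$ windows. So at most $C/2^e$ cells of size $M$ have $e_J=e$, which trivially holds for $e=0$ as well. Therefore
\begin{equation}\label{eq:nu}
\sum_{|J|=M}2^{\nu_J}\le C^2(1+\log C).
\end{equation}
By~\eqref{eq:bag} and~\eqref{eq:nu}, the tables of all bags have total size at most
\[
2^{O(q)}\sum_{C=1,2,4,\dots}(2n/C)^3\,C^2(1+\log C)=2^{O(q)}n^3 .
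\]

We still have to fill the tables. The terms $\low(a,\cdot)$ are tabulated in $O(n^3)$ time as in Lemma~\ref{lem:reference}. The corrections of the nodes $v$ with $J_v=J$ depend only on $J$-heavy nodes. For one assignment of these, they can all be evaluated in $O(M^2)$ time, since they involve only pairs of labels with $y$-positions in~$J$. By~\eqref{eq:bag} and~\eqref{eq:nu} this takes $2^{O(q)}n^2\log^2n$ time for all cells together. The reference layout takes $O(n^3)$ time, and so do the weights, the bags and the lost pairs. Finally, there are $O(q^2)$ shifts, and Lemma~\ref{lem:ratio} gives the ratio.
\end{proof}

\paragraph{Non-complete binary trees.}
Without any assumption on the shape of $S$, a cruder count already matches the lower bound of Theorem~\ref{thm:lb-height}.

\begin{theorem}\label{thm:height}
If one of two binary trees has height $h$, then Algorithm~1 computes a layout with at most $(1+\eps)\OPT$ crossings in $2^{O(h/\eps)}$ time.
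\end{theorem}

\begin{proof}
Let $S$ be that tree. The lowest $J$-heavy nodes have disjoint label sets, so there are at most $w_J(Y_J)\le8q$ of them. All other heavy nodes are their ancestors. The nodes split by one wall lie on one path to the root. Hence $|U_J|\le(8q+3)h$. The running time is thus $2^{O(qh)}n^{O(1)}$, and $n\le2^h$.
\end{proof}

\paragraph{Generalization to $d$-ary trees.}
For fixed $d$, two complete $d$-ary trees admit a $(1+\eps)$-approximation in $2^{O(1/\eps)}n^{O(1)}$ time, where the constants depend on~$d$. A variable now has $d!$ values. At a node $v$ of $T$ we form $f_v$ and $f'_v$ for each pair of children and add them up. The minimum in~\eqref{eq:split} and~\eqref{eq:G} ranges over all orders of the children, and each pair of children contributes the sum that belongs to its relative order.

The upper bound in Lemma~\ref{lem:four} holds pair by pair. For the lower bound, pick a random label below each child and order the children as $\sigma$ orders these labels. A pair of children then causes $2PQ/(|A||B|)$ crossings in expectation, so~\eqref{eq:PQ} gives $c_v\le g_v$. Lemmas~\ref{lem:witness} and~\ref{lem:lost} do not use that the trees are binary. The proof of Lemma~\ref{lem:estimate} applies to each pair of children in the optimal order, with $\eta_v$ taken as the maximum over all pairs. Now $\E\,\eta_v\le d\kappa/q$, so we multiply $q$ by~$d$. The count leading to~\eqref{eq:bag} shows that each bag has $O(q+\log n)$ variables.

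\section{Fixed-Parameter Tractability}\label{sec:fpt}

The reference layout also helps to solve TL exactly. If it has few crossings, then few labels pass over any given position. This lets us sweep over the swap variables of both trees without losing any pair. The use of intervals is in the spirit of~\cite{KT}.

Given $k$, we compute the reference layout and report failure if it has more than $4k$ crossings. We use the notation of Section~\ref{sec:approx} with shift $t=0$. For a position $z$, let $E_z$ be the set of labels $a$ such that $z$ lies in the closed interval between $x(a)$ and $y(a)$.

\begin{lemma}\label{lem:cut}
For every position $z$ we have $|E_z|\le4\sqrt k+3$.
\end{lemma}

\begin{proof}
Let $\alpha$ labels satisfy $x(a)<z<y(a)$, and let $\alpha'$ labels satisfy $y(a)<z<x(a)$. Each of the former crosses each of the latter, so $\alpha\alpha'\le4k$. There are as many labels with $x(a)<z\le y(a)$ as with $y(a)<z\le x(a)$, so $|\alpha-\alpha'|\le1$. At most two further labels have an endpoint at~$z$.
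\end{proof}

We give each inner node an interval. For $v$ in $T$, let $H_v$ be the intersection of $I_v$ with the smallest interval containing $x(A_v)\cup y(A_v)$. For $u$ in $S$, let $H_u$ be the smallest interval that contains $I_u$ and meets $I_{\lca_T(a,b)}$ for all pairs with $\lca_S(a,b)=u$.

\begin{lemma}\label{lem:intervals}
If $u=\lca_S(a,b)$ and $v=\lca_T(a,b)$, then $H_u$ and $H_v$ intersect. Every position lies in at most $h+\log n+8\sqrt k+6$ of the intervals.
\end{lemma}

\begin{proof}
Say $a\in A_v$, and let $z$ be the position of $I_v$ closest to $x(a)$. It lies between $x(a)$ and $y(a)$, so $z\in H_v$. The interval $H_u$ contains $x(a)$ and meets $I_v$, so $z\in H_u$.

Now fix any position $z$. At most $h$ inner nodes $u$ of $S$ have $z\in I_u$. Suppose that $z\in H_u\setminus I_u$, say with $z>\max I_u$. By the minimality of $H_u$, there is a pair with $\lca_S(a,b)=u$ and $y(a),y(b)\ge z$. Both of its labels are in $E_z$. The lowest common ancestors of pairs from $E_z$ are fewer than $|E_z|$ nodes.

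A node $v$ of $T$ with $z\in H_v$ is an ancestor of the label $b$ with $y(b)=z$. At most $\log n$ ancestors have $b\in A_v$, because each of them at least doubles the number of leaves. For the other ancestors the sets $A_v$ are pairwise disjoint, and $y(A_v)$ lies strictly on one side of~$z$. If $z\in H_v$, then $A_v$ must contain a label of $E_z$. So there are at most $|E_z|$ such nodes. Lemma~\ref{lem:cut} completes the count.
\end{proof}

We now run the dynamic program on the path of positions $1,\dots,n$. The bag of $z$ consists of the nodes whose intervals contain~$z$. Whether a pair of labels crosses depends on two swap variables, and by Lemma~\ref{lem:intervals} these share a bag. So the dynamic program finds an optimal layout.

\begin{theorem}\label{thm:fpt}
Given two binary trees, one of height $h$, and an integer $k$, we can find a layout with at most $k$ crossings, or report that there is none, in $2^{h+O(\sqrt k)}n^{O(1)}$ time. If one tree is complete, this is $2^{O(\sqrt k)}n^{O(1)}$.
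\end{theorem}

By Theorem~\ref{thm:lb-complete}(b), the dependence on $k$ is optimal under ETH.

\section{Open Problems}

We have determined how the running time must depend on $\eps$ when one tree is complete, but not how it must depend on~$n$. Can the factor $n^3$ be made nearly linear? The tree $T$ in the proof of Theorem~\ref{thm:lb-height} is tall. Is a running time of $f(\eps)n^{O(1)}$ possible when \emph{both} trees have logarithmic height? Finally, our scheme needs bounded degrees. We do not know whether there is an approximation scheme when $S$ is a complete binary tree and the degrees in $T$ are arbitrary.

\end{document}
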